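\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\pin}{\psi_{\rm in}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\title{The Aharonov-Bohm scattering:\\ the role of the return flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A plane wave can serve as the incident wave for a solenoid if the flux is brought back within a large radius $R$. This is Gordon's method, which Sakoda and Omote applied to each partial wave for a circular solenoid and a uniform return field. We prove its validity for a solenoid of any shape and for any bounded return field of compact support, with no symmetry or smoothness assumed for the latter. We obtain an explicit amplitude whose error tends to zero in the mean square over all angles, the forward peak included, although the norm of the amplitude grows like $R^{1/2}$. The rate of convergence is optimal. The Aharonov-Bohm wave function and the non-forward cross section are recovered for every return field. The forward $\delta$-function is not: its coefficient $\cos\pi\alpha$ acquires a phase equal to half the difference of the fluxes returned on the two sides of the beam. The total cross section grows linearly with $R$ for every nonzero flux, even integers included. The transverse cross section has a finite limit which does not depend on the distribution of the return flux.
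\end{abstract}

\section{Introduction}

The wave function by which Aharonov and Bohm (AB) described the scattering of a charged particle by a solenoid \cite{AB} is not the usual sum of a plane wave and an outgoing wave. This has caused a long discussion about the incident wave and the forward direction. Ruijsenaars \cite{Ru} showed that the $S$-matrix contains, besides the AB amplitude, a $\delta$-function with the coefficient $\cos\pi\alpha$, where $\alpha$ is the flux in units of the flux quantum. Sakoda and Omote (SO) \cite{SO} derived the AB wave function and this $S$-matrix from an incident plane wave in two ways. One is the Lippmann-Schwinger equation. The other is Gordon's screening \cite{Go}: the flux is returned through a disc of radius $R$, so that ordinary scattering theory applies, and then $R$ is sent to infinity.

We choose units in which $\hbar$, twice the mass and the wave number are $1$, and absorb the charge into the vector potential. The solenoid is described by
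\begin{equation}
H=\bP^2+V,\qquad \bP=-i\nabla+\bA,\qquad \bA=\alpha\nabla\theta,\quad V=0\quad(r\ge r_0),
\end{equation}
where $\bx=(x,y)=(r\cos\theta,r\sin\theta)$ and $-\pi<\theta\le\pi$. We screen it by a field $R^{-2}b(\bx/R)$ of total flux $-2\pi\alpha$. The screened system has a state
\begin{equation}\label{psiR}
\psi_R=e^{ix}+f_R(\theta)E+O(r^{-3/2}),\qquad E=r^{-1/2}e^{ir-i\pi/4},
\end{equation}
and our problem is its behavior for large $R$.

SO take $b$ constant on a disc and let $R\to\infty$ with the angular momentum fixed. This leaves two questions. The first is whether the limit depends on the way in which the flux returns. The second is what happens to the sum over partial waves, since angular momenta of order $R$ dominate the cross section.

Later work has treated neighboring problems. The forward singularity of the unscreened $S$-matrix is known for general smooth fields \cite{RY,Ya}. The Hamiltonians of long finite solenoids converge to the AB Hamiltonian in the strong resolvent sense \cite{OP}, but this does not control the amplitude. Asymptotic formulas have been proved for two distant solenoids \cite{IT}, including the total cross section for two opposite flux lines \cite{Ta}. For an extended field outside the solenoid, the closest results we know are the paraxial theory of Shelankov \cite{Sh1,Sh2} and the eikonal calculation of Milstein and Terekhov \cite{MT}. They describe small angles and come without error bounds. Rigorous eikonal results concern smooth potentials at high energy \cite{BP} or fast wave packets which essentially miss the obstacle \cite{BW}. Here the wave hits the solenoid at a fixed wavelength.

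In this paper we answer both questions for an arbitrary solenoid and an arbitrary bounded $b$ of compact support. If $f$ is the non-forward amplitude of the unscreened solenoid, we shall prove that
\begin{equation}\label{intro}
f_R(\theta)=e^{i\gamma(\theta)}f(\theta)+\mathbf 1_{|\theta|<\pi/2}\,\cot\theta\;G(R\sin\theta)+o(1)
\qquad\text{in }L^2(-\pi,\pi).
\end{equation}
The functions $\gamma$ and $G$ are explicit integrals of $b$, and the second term cancels the forward pole of the first. The precise statement, with the rate, is \eqref{main}.

Section \ref{s2} collects the properties of the unscreened state. In section \ref{s3} we prove a bound for the screened Schr\"odinger equation which is uniform in $R$, and in section \ref{s4} we construct an approximate solution. These are combined in section \ref{s5} to give \eqref{intro}, and the rate is shown to be optimal. The $\delta$-function and the cross sections are treated in section \ref{s6}. Section \ref{s7} compares the results with earlier ones. Throughout, $C$ denotes constants independent of $R$ and of the orientation of the system relative to the beam, and $\|\cdot\|$ is the $L^2$ norm.

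\section{The scattering state of a solenoid of arbitrary shape}\label{s2}

Let $r_0\ge1$ and $r_1=4r_0$. The particle is excluded from a compact set $\cO\subset\{r<r_0\}$, which may be empty and whose complement is connected. We assume that $\bA$ is real and smooth outside $\cO$ and that $V$ is real and bounded. The operator $H$ is defined by closing the form $\int(|\bP w|^2+V|w|^2)$ on $C_0^\infty(\mathbb R^2\setminus\cO)$. This covers the thin solenoid, penetrable fields, and any finite collection of flux lines and hard cylinders.

We use only two facts about the interior.
\begin{itemize}
\item[(A)] A sequence which is locally bounded in the form norm has a subsequence converging in $L^2$ on every disc. Away from $\cO$ this is Rellich's theorem. No mass concentrates near $\cO$, because the diamagnetic inequality bounds $|w|$ in $H^1_{\rm loc}(\mathbb R^2)$ and hence in $L^4_{\rm loc}$.
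\item[(B)] If $(H-1)w=0$ and $\ell^{-1}\int_{r<\ell}|w|^2\to0$ as $\ell\to\infty$, then $w=0$. Indeed each partial wave solves Bessel's equation for $r>r_0$ and must vanish there, and unique continuation applies.
\end{itemize}

With $\nu=n+\alpha$, the AB wave function is
\begin{equation}\label{series}
\psi_\alpha=\sum_n(-1)^n(-i)^{|\nu|}J_{|\nu|}(r)e^{in\theta}.
\end{equation}
It obeys $\psi_0=e^{ix}$ and $\psi_{\alpha+1}=-e^{-i\theta}\psi_\alpha$. For $0<\alpha<1$ and $\theta\ne0$ it has the representation (appendix C of \cite{SO})
\begin{equation}\label{intrep}
\psi_\alpha=\pin-\frac{\sin\pi\alpha}{\pi}\int_{-\infty}^{\infty}\frac{e^{(1-\alpha)s}\,e^{ir\cosh s}}{e^s-e^{i\theta}}\,ds,
\qquad \pin=e^{ix-i\alpha(\theta-\pi\sgn\theta)} .
\end{equation}
The scattering state of the general solenoid is the solution of $(H-1)\psi=0$ such that
\begin{equation}\label{psi}
\psi=\psi_\alpha+\sum_n d_nH^{(1)}_{|\nu|}(r)e^{in\theta}\qquad(r\ge r_0).
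\end{equation}
In appendix \ref{aA} we check that it exists uniquely, and that for $r\ge r_1$ the last sum is $E$ times a function of $(1/r,\theta)$ which is smooth up to $1/r=0$. Stationary phase in \eqref{intrep} then gives
\begin{gather}
\psi=\pin+fE+O(r^{-3/2})\qquad(x\le2,\ r\ge r_1),\label{back}\\
f(\theta)=ig_0\frac{e^{-i[\alpha]\theta}}{e^{i\theta}-1}+\text{a smooth function},\qquad g_0=\sqrt{2/\pi}\,\sin\pi\alpha ,
\end{gather}
where $[\alpha]$ is the integral part. The function $g=f\sin\theta$ is smooth, and $g(0)=g_0$.

Formula \eqref{back} fails near the forward axis. The transverse momentum, however, removes the singularity. Let $L=-i\partial_\theta$. By the Bessel recurrences, which AB also used to sum their series, the operators
$\Pi_x\pm i\Pi_y=-ie^{\pm i\theta}\{\partial_r\mp(L+\alpha)/r\}$
shift $n$ by $\pm1$ in each of the two sequences
\[
(-1)^n(-i)^{\nu}J_{\nu}(r)e^{in\theta},\qquad (-1)^n(-i)^{-\nu}J_{-\nu}(r)e^{in\theta}.
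\]
The second minus the first is $i\sin(\pi\alpha)h_n$, where $h_n=e^{i\pi\nu/2}H^{(1)}_\nu(r)e^{in\theta}$. The series \eqref{series} uses the first sequence for $n\ge n_0=-[\alpha]$ and the second for $n<n_0$. Therefore
\begin{equation}\label{ladder}
(\Pi_x+i\Pi_y)\psi_\alpha=\psi_\alpha+i\sin(\pi\alpha)h_{n_0},\qquad
(\Pi_x-i\Pi_y)\psi_\alpha=\psi_\alpha-i\sin(\pi\alpha)h_{n_0-1}.
\end{equation}
Subtracting these and adding the contribution of the sum in \eqref{psi}, we find, uniformly in all directions,
\begin{equation}\label{Piy}
\Pi_y\psi=(g+r^{-1}g_1)E+O(r^{-5/2})\qquad(r\ge r_1),
\end{equation}
with a smooth $g_1(\theta)$.

We shall integrate this relation along vertical lines. For $x,y\ge0$, $r\ge1$, $s\ge1/2$ and a smooth function $k$,
\begin{equation}\label{osc}
\Big|\int_y^\infty r'^{-s}e^{ir'}k(\theta')\,dy'\Big|\le Cr^{1/2-s}\min(1,r^{1/2}/y),
\end{equation}
where $(r',\theta')$ are the polar coordinates of $(x,y')$. To see this, write $e^{ir'}=\partial_{y'}e^{ir'}/(i\sin\theta')$ and integrate by parts. The factor $r'^{-s}/\sin\theta'$ decreases and $\theta'$ is monotone, so we get the bound $Cr^{1-s}/y$. If $y<r^{1/2}$, we first remove an interval of length $r^{1/2}$ and estimate it trivially.

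In the half-plane $x\ge0$ we have $-i\partial_y(e^{i\alpha\theta}\psi)=e^{i\alpha\theta}\Pi_y\psi$, and $e^{i\alpha\theta}\psi\to e^{ix\pm i\pi\alpha}$ as $y\to\pm\infty$. Hence \eqref{back}--\eqref{osc} show that $\psi$ and $\bP\psi$ are bounded for $r\ge r_1$.

Next let $T_x$ be the free propagation in the half-plane $x>0$. It is the convolution in $y$ with
\begin{equation}\label{K}
K(x,y)=\frac1{2\pi}\int e^{i\eta y+ix\kappa}\,d\eta=\frac i2\cos\theta\,H^{(1)}_1(r)=\frac{\cos\theta}{\sqrt{2\pi}}\,E\,\{1+O(r^{-1})\},
\end{equation}
where $\kappa=\sqrt{1-\eta^2}$ and $\im\kappa\ge0$. We claim that
\begin{equation}\label{front}
e^{i\alpha\theta}\psi=T_x\,e^{i\pi\alpha\sgn y}+(e^{i\alpha\theta}f-g_0\cot\theta)E+O(r^{-1})\qquad(x>0,\ r\ge r_1).
\end{equation}
The coefficient of $E$ is smooth, because the poles cancel. The remainder tends to zero as $y\to\pm\infty$. Since $-i\partial_yT_xe^{i\pi\alpha\sgn y}=2\sin(\pi\alpha)K$, equation \eqref{Piy} shows that its $y$-derivative has the form $r^{-3/2}e^{ir}k(\theta)+O(r^{-5/2})$. Now \eqref{osc} with $s=3/2$ gives \eqref{front}.

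\section{The return flux and a bound independent of its radius}\label{s3}

We write $\bX=(X,Y)=\bx/R$ and $\rho=r/R$. The screened Hamiltonian is
\begin{equation}
H_R=\bP_R^2+V,\qquad \bP_R=\bP+R^{-1}\ba(\bX).
\end{equation}
Here $\ba$ is real and continuous, $\nabla\ba\in L^2$, $\operatorname{div}\ba$ is smooth, and
\begin{equation}\label{assume}
b=\operatorname{curl}\ba\ \text{ is bounded},\qquad \ba=-\alpha\nabla_{\!X}\theta\quad(\rho\ge1).
\end{equation}
The total potential then vanishes for $r\ge R$. Every bounded measurable $b$ of flux $-2\pi\alpha$, supported inside the unit disc, has such a potential. In fact its Biot-Savart potential equals $-\alpha\nabla_{\!X}\theta$ plus a smooth gradient outside a smaller disc, and we subtract the gradient of a smooth extension. The model of SO is $\ba=-\alpha\rho\,\be_\theta$ for $\rho\le1$.

The regularity of $b$ will enter only through
\begin{equation}\label{m}
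m=\ve+\sup_{|\bh|\le\ve}\|b(\cdot+\bh)-b\|,\qquad \ve=R^{-1/2}.
\end{equation}
Translations are continuous in $L^2$, so $m\to0$ for every $b$. We have $m=O(R^{-1/2})$ if $b\in H^1$, and $m=O(R^{-1/4})$ if $b$ is of bounded variation, as it is for SO.

We introduce the norms
\begin{equation}
N(w)^2=\sup_{\ell\ge r_1}\frac1\ell\int_{r<\ell}(|w|^2+|\bP_Rw|^2),\qquad
\|J\|_*=R^{1/2}\|(1+\rho)^{3/4}J\| .
\end{equation}
A dyadic decomposition in $\rho$ gives $\int|J|(|w|+|\bP_Rw|)\le C\|J\|_*N(w)$.

Suppose that $w$ is locally in the domain of $H_R$, that $J=(H_R-1)w$ has $\|J\|_*<\infty$, and that $w/E\to h$ in $L^2(d\theta)$ as $r\to\infty$. The aim of this section is to show that, for all sufficiently large $R$,
\begin{equation}\label{apriori}
N(w)+\|h\|\le C\|J\|_* .
\end{equation}
The argument adapts the multiplier and compactness method for the radiation condition \cite{IS,PV,BVZ}.

First choose a smooth $h_1$ close to $h$, and apply the interior energy inequality to $w-h_1E$ on large annuli. Letting $h_1\to h$, we find that $N=N(w)$ is finite and
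\begin{equation}\label{rad}
\ell^{-1}\int_{\ell<r<2\ell}|\nabla w-i\be_rw|^2\to0\qquad(\ell\to\infty).
\end{equation}
For $r>r_0$ we have $w\in H^2_{\rm loc}$. With $A_r,A_\theta$ the components of the total potential, put
\[
v=r^{1/2}w,\qquad \nabla_r=\partial_r+iA_r,\qquad \cL=L+rA_\theta,\qquad z=\nabla_rv-iv .
\]
Then $[\nabla_r,\cL]=rB$, where $B=R^{-2}b(\bX)$, and the equation for $w$ reads
\[
\nabla_rz=-iz+r^{-2}\cL^2v-\tilde J,\qquad \tilde J=r^{1/2}J+v/(4r^2).
\]
Let $I(r)=\|z\|^2-r^{-2}\|\cL v\|^2$, the norms being taken in $\theta$. Using $\nabla_r\cL v=\cL z+i\cL v+rBv$, we obtain
\begin{equation}
I'=2r^{-3}\|\cL v\|^2-2r^{-1}\re\langle\cL v,Bv\rangle-2\re\langle z,\tilde J\rangle .
\end{equation}
By \eqref{rad}, $I$ tends to zero along a sequence of radii. Since $|B|\le CR^{-2}$ and $B=0$ for $r>R$, integration from infinity gives
\[
I(r)+2\int_r^\infty s^{-3}\|\cL v\|^2ds\le C\big(N^2/r+N^2/R+N\|J\|_*\big).
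\]
We integrate this over $r_1<r<\ell$. The double integral is at least $2\int_{r_1}^\ell(s-r_1)s^{-3}\|\cL v\|^2ds$, and $\int_{r_1}^\ell s^{-3}\|\cL v\|^2ds\le CN^2\log\ell$. Thus
\begin{equation}\label{som}
\int_{r_1}^\ell\big(\|z\|^2+r^{-2}\|\cL v\|^2\big)dr\le CN^2\log\ell+C\ell\,\big(N^2/R+N\|J\|_*\big).
\end{equation}
Now $\|\nabla_rv\|^2+\|v\|^2=\|z\|^2+2j(r)$, where $j(r)=\im\int\bar v\,\nabla_rv\,d\theta$ is the current through the circle of radius $r$. Conservation of current gives $|j|\le\int|w||J|\le CN\|J\|_*$. Therefore, for all $\ell\ge r_1$,
\begin{equation}\label{key}
\frac1\ell\int_{r<\ell}(|w|^2+|\bP_Rw|^2)\le CN^2\Big(\frac{\log\ell}{\ell}+\frac1R\Big)+CN\|J\|_* .
\end{equation}

Suppose that the bound on $N$ in \eqref{apriori} were false. There would be a sequence with $R\to\infty$, $N(w)=1$ and $\|J\|_*\to0$. By \eqref{key} the supremum defining $N$ is eventually attained for $\ell\le\ell_1$, with $\ell_1$ fixed. The local energy inequality then bounds $\int_{r<\ell_1+1}|w|^2$ away from zero. By (A) a subsequence converges locally to a nonzero limit, which solves $(H-1)w=0$ because $R^{-1}\ba\to0$ uniformly. By \eqref{key} this limit satisfies $\ell^{-1}\int_{r<\ell}|w|^2\le C\ell^{-1}\log\ell$, contradicting (B). Finally $\|h\|^2=\lim\ell^{-1}\int_{r<\ell}|w|^2\le N^2$. This proves \eqref{apriori}.

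\section{The wave function of the screened system}\label{s4}

We now construct a function $u$ with the right incident wave and with $\|(H_R-1)u\|_*\le Cm$. It will involve the following integrals of the return field:
\begin{gather}
\beta(Y)=\int b(X,Y)\,dX,\qquad \chi(Y)=\int_{-\infty}^Y\beta+2\pi\alpha\,\mathbf 1_{Y>0},\label{chi}\\
\gamma(\theta)=\int_\pi^\theta\Big(\alpha+\int_0^\infty b(\rho,\theta')\rho\,d\rho\Big)d\theta',\qquad
\Theta=\frac12\Big(\int_{Y<0}b-\int_{Y>0}b\Big).\label{gamma}
\end{gather}
Thus $\chi(Y)$ is the total flux below the ray of impact parameter $RY$, and it vanishes for $|Y|\ge1$. The function $\gamma$ is periodic and Lipschitz. Since $\int b=-2\pi\alpha$,
\begin{equation}
\gamma(0)=\Theta,\qquad \chi(\pm0)=\Theta\pm\pi\alpha .
\end{equation}

We first smooth the field over the width $\ve R=R^{1/2}$ of a Fresnel zone. Let $\ba_\ve$ and $b_\ve$ be the convolutions with a nonnegative radial mollifier of radius $\ve\le1/2$. A subscript $\ve$ will mark quantities built from them, and $H_\ve$, $\bP_\ve$ are the corresponding operators. By the mean value property, $\ba_\ve=\ba$ for $\rho\ge3/2$. The identity $\|\nabla\bd\|^2=\|\operatorname{curl}\bd\|^2+\|\operatorname{div}\bd\|^2$ gives $\|\nabla\ba(\cdot+\bh)-\nabla\ba\|\le Cm$ for $|\bh|\le\ve$. As the mollifier is even, $\ba-\ba_\ve$ is an average of second differences. Hence
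\begin{equation}\label{moll}
\|\ba-\ba_\ve\|\le C\ve m,\qquad \|\nabla(\ba-\ba_\ve)\|\le Cm,\qquad \|\nabla^jb_\ve\|\le Cm\ve^{-j}\quad(j=1,2).
\end{equation}
Also $|b_\ve|+\ve|\nabla b_\ve|\le C$. We shall often use $\ve\le m\le C$.

We need three phases, which are functions of $\bX$:
\begin{equation}
\Phi=-\int_{-\infty}^Xa_{\ve,x}(s,Y)\,ds,\qquad \Psi=\Phi-\int_0^Y\beta_\ve,\qquad
\Gamma=\Phi(0)-\int_0^\rho a_{\ve,r}(s,\theta)\,ds .
\end{equation}
They belong to the incident rays, the transmitted rays and the rays leaving the solenoid. They transform the potential into
\begin{gather}
\ba_\ve+\nabla\Phi=c_-\be_y,\qquad \ba_\ve+\nabla\Psi=c\,\be_y,\qquad \ba_\ve+\nabla\Gamma=\mu\,\be_\theta/\rho,\label{gauges}\\
c_-=\int_{-\infty}^Xb_\ve\,ds,\qquad c=-\int_X^\infty b_\ve\,ds,\qquad \mu=\int_0^\rho b_\ve\,s\,ds .\nonumber
\end{gather}
Let $Q$ be the square $|X|,|Y|\le2$. Outside $Q$, $c$ vanishes for $x\ge0$ and $c_-$ vanishes for $x\le0$. We have $|c|+\ve|\nabla c|\le C$ and $\|\nabla^jc\|_{L^2(Q)}\le Cm\ve^{-j}$ for $j=1,2$, and the same bounds hold for $c_-$.

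The function $\Phi(+\infty,Y)$ has the derivative $\beta_\ve$ and equals $\pi\alpha$ for $Y\le-2$. Hence it is $\chi_\ve-\pi\alpha\sgn Y=\Theta_\ve+\int_0^Y\beta_\ve$. Using \eqref{assume} we then find, for $\rho\ge3$,
\begin{equation}\label{far}
\Gamma=\gamma_\ve(\theta),\qquad e^{i\Phi}\pin=e^{ix}\quad(x\le2),\qquad \Psi=\Theta_\ve+\alpha\theta\quad(x\ge0).
\end{equation}
From \eqref{gauges} we obtain two rules, the second for $r>r_0$:
\begin{align}
(H_\ve-1)e^{i\Psi}w&=e^{i\Psi}\Big\{(H-1)w+\frac{2c}R\Pi_yw+\frac{c^2-i\partial_Yc}{R^2}\,w\Big\},\label{rule1}\\
(H_\ve-1)e^{i\Gamma}ME&=e^{i\Gamma}E\Big\{-2i\partial_rM-\partial_r^2M+\frac{(L+\alpha+\mu)^2-1/4}{r^2}\,M\Big\}.\label{rule2}
\end{align}
The first also holds with $\Phi,c_-$ in place of $\Psi,c$.

The function $e^{i\Psi}\psi$ needs two corrections. The first gives the scattered wave its proper phase, as in the uniform theory of edge diffraction \cite{LB}. By \eqref{gauges}, $\Psi-\Gamma=U\sin\theta$ with $U=\int_0^\rho c(s,\theta)\,ds$. We put
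\begin{equation}\label{M}
M=(1-e^{i(\Psi-\Gamma)})f=-igU\int_0^1e^{isU\sin\theta}\,ds .
\end{equation}
This is regular in the forward direction, and it satisfies
\begin{equation}\label{transport}
2i\partial_rM=2R^{-1}c\,g\,e^{i(\Psi-\Gamma)} .
\end{equation}

The second correction gives the unscattered beam its proper phase and lets it diffract. Let $p(y)=e^{i(\Phi-\Psi)}=\exp(i\int_0^{y/R}\beta_\ve)$, and put
\begin{gather}
t(y)=e^{i\pi\alpha\sgn y}\,(p(y)-1),\qquad D=T_xt-e^{ix}t,\\
Z=(p-1)\pin+\zeta_1(x)e^{-i\alpha\theta}D .
\end{gather}
Here $\zeta_1$ rises smoothly from $0$ at $x=1$ to $1$ at $x=2$. For $x\ge2$ we have $Z=e^{-i\alpha\theta}T_xt$, so $Z$ is smooth for $r\ge r_1$. In appendix \ref{aB} we prove that
\begin{align}
&\|D(x,\cdot)\|+\|\nabla D(x,\cdot)\|\le C(1+x)/R,\qquad \|\Pi_yZ(x,\cdot)\|\le CR^{-1/2}\quad(x>0),\label{D1}\\
&|Z|+|\nabla Z|\le C\quad(x\le2R,\ r\ge r_1),\label{D2}\\
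&|D|+|\partial_xD|\le C|y|^{-3/2}\quad(1\le x\le2,\ |y|\ge4R).\label{D3}
\end{align}
With a smooth $\zeta(r)$ rising from $0$ at $r_1$ to $1$ at $r_1+1$, our approximate solution is
\begin{equation}\label{u}
u=e^{i\Psi}\psi+\zeta\,\{e^{i\Psi}Z+e^{i\Gamma}ME\}.
\end{equation}

Consider first the region $x\ge0$, $r\ge r_1+1$. By \eqref{rule1}, \eqref{rule2} and \eqref{transport},
\begin{align}
(H_\ve-1)u={}&e^{i\Psi}\Big\{\frac{2c}R(\Pi_y\psi-gE+\Pi_yZ)+\frac{c^2-i\partial_Yc}{R^2}(\psi+Z)+(H-1)Z\Big\}\nonumber\\
&+e^{i\Gamma}E\Big\{-\partial_r^2M+\frac{(L+\alpha+\mu)^2-1/4}{r^2}\,M\Big\}.\label{res}
\end{align}
A term supported in $r\le5R$ is acceptable if its $L^2$ norm is $O(mR^{-1/2})$, and in particular if it is $O(1/R)$. We take the terms in turn.

(i) The terms with the factor $2c/R$ are supported in $\bX\in Q$. They have norm $O(1/R)$ by \eqref{Piy} and \eqref{D1}.

(ii) The term with the factor $R^{-2}$ and the term $E\partial_r^2M$ are also supported there. By \eqref{D2} and \eqref{transport} they are bounded by $CR^{-2}(1+|\nabla c|)$. Their norm is at most $CR^{-1}m/\ve=CmR^{-1/2}$.

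(iii) We have
\[
(H-1)Z=-e^{-i\alpha\theta}\{(1-\zeta_1)e^{ix}t''+2\zeta_1'\partial_xD+\zeta_1''D\},
\]
which vanishes for $x\ge2$. The kink of $t$ at $y=0$ does not contribute, since $r\ge r_1>2$. Away from $y=0$ we have $\|t''\|\le CR^{-3/2}m/\ve\le C/R$. With \eqref{D1}, the part $|y|\le4R$ has norm $O(1/R)$. By \eqref{D3} the rest contributes at most $CR\int_{4R}^\infty(y/R)^{3/2}y^{-3}dy\le C/R$ to $\|\cdot\|_*^2$.

(iv) For the last term, put $\rho_*=\min(\rho,1)$. We have
\[
\partial_\theta U=\int_0^\rho s\,\be_\theta\!\cdot\!\nabla c\,ds,\qquad
\partial_\theta^2U=\int_0^\rho\{s^2\,\nabla^2c(\be_\theta,\be_\theta)-s\,\be_r\!\cdot\!\nabla c\}\,ds .
\]
Thus $|U|\le C\rho_*$ and $|\partial_\theta U|\le C\rho_*^2/\ve$. The Schwarz inequality gives, for the norms in $\theta$,
\[
\|\partial_\theta U\|+\|\partial_\theta\mu\|\le C\rho_*m/\ve,\qquad
\|\partial_\theta^2U\|\le C(\rho_*m/\ve+\rho_*^2m/\ve^2).
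\]
These bounds hold for all $\rho$ on $|\theta|\le\pi/2$, and on the whole circle if $\rho\le2$. By \eqref{M}, $M$ is a smooth function of $\theta$ and $U$ which vanishes at $U=0$. Hence $\{(L+\alpha+\mu)^2-1/4\}M$ obeys the same bound as $\partial_\theta^2U$. Its contribution to $\|\cdot\|_*^2$ is at most
\begin{equation}\label{ang}
\frac{C}{R^2}\int_{1/R}^\infty\frac{(1+\rho)^{3/2}}{\rho^4}\Big(\frac{\rho_*m}{\ve}+\frac{\rho_*^2m}{\ve^2}\Big)^2d\rho
\le\frac{Cm^2}{R^2}\Big(\frac R{\ve^2}+\frac1{\ve^4}\Big)\le Cm^2 .
\end{equation}

In the region $x\le1$, $r\ge r_1+1$, we regroup \eqref{u} as
\begin{equation}\label{uback}
u=e^{i\Phi}\pin+e^{i\Gamma}fE+e^{i\Psi}\varrho,\qquad \varrho=\psi-\pin-fE .
\end{equation}
Here $\Pi_y\pin=0$ and $(H-1)\pin=0$. By \eqref{back} and \eqref{Piy}, both $\varrho$ and $\Pi_y\varrho$ are $O(r^{-3/2})$. For $x<0$ our two rules give
\begin{align}
(H_\ve-1)u={}&e^{i\Phi}\frac{c_-^2-i\partial_Yc_-}{R^2}\pin
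+e^{i\Gamma}\frac E{r^2}\{2\mu(L+\alpha)+\mu^2-i\partial_\theta\mu\}f\nonumber\\
&+(e^{i\Gamma}-e^{i\Psi})(H-1)(fE)
+e^{i\Psi}\Big\{\frac{2c}R\Pi_y\varrho+\frac{c^2-i\partial_Yc}{R^2}\varrho\Big\}.
\end{align}
The first term is estimated as in (ii). The second is covered by \eqref{ang}, since the bound on $\partial_\theta\mu$ holds on the whole circle for all $\rho$. The third is $O(\rho_*r^{-5/2})$. The fourth is $O(R^{-1}r^{-3/2})$ and is supported in $|y|\le2R$. Direct integration shows that the last two have $\|\cdot\|_*\le CR^{-1/2}$.

It remains to consider $r\le r_1+1$. There $(H_\ve-1)e^{i\Psi}\psi$ has norm $O(1/R)$ by \eqref{rule1}. On the ring where $\zeta$ varies, $Z$, $M$, their first derivatives, $\partial_r^2M$ and $(H-1)Z$ all have norm $O(1/R)$. By (iv), $\partial_\theta^2M$ has norm $O(mR^{-1/2})$ there. So this region is acceptable too.

Finally we restore the original field. With $\bd=R^{-1}(\ba-\ba_\ve)(\bx/R)$,
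\[
(H_R-H_\ve)u=2\bd\cdot\bP_\ve u+(\bd^2-i\operatorname{div}\bd)u .
\]
The field $\bd$ is supported in $r\le2R$. It satisfies $\|\bd\|\le C\ve m$, $|\bd|\le C/R$ and $|\operatorname{div}\bd|\le C/R^2$. The functions $u$ and $\bP_\ve u$ are bounded for $r_1\le r\le2R$, and are bounded in $L^2$ on $r\le r_1$. This term therefore has norm at most $C(\ve m+1/R)$. Altogether we have proved
\begin{equation}\label{residual}
\|(H_R-1)u\|_*\le Cm .
\end{equation}

\section{The scattering amplitude for all directions}\label{s5}

Let us read off the far field of $u$. Define $F=0$ and $q=e^{i\gamma}f$ for $|\theta|\ge\pi/2$, and for $|\theta|<\pi/2$ put
\begin{equation}\label{Fq}
F(\theta)=\frac{\cos\theta}{\sqrt{2\pi}}\int(e^{i\chi(y/R)}-1)e^{-iy\sin\theta}dy,\qquad
q(\theta)=e^{i\gamma}f-e^{i\Theta}g_0\cot\theta .
\end{equation}
The function $q$ is bounded, because $\gamma$ is Lipschitz and $\gamma(0)=\Theta$.

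For $x\ge2$ we use \eqref{far}, \eqref{front} and the identity $e^{i\Theta_\ve}(e^{i\pi\alpha\sgn y}+t)=e^{i\chi_\ve}$. They give, for large $r$,
\begin{align*}
u&=e^{i\Theta_\ve}(e^{i\alpha\theta}\psi+T_xt)+(e^{i\gamma_\ve}-e^{i\Theta_\ve+i\alpha\theta})fE\\
&=e^{ix}+T_x(e^{i\chi_\ve}-1)+q_\ve E+O(r^{-1}).
\end{align*}
Since $e^{i\chi_\ve}-1$ has compact support, \eqref{K} shows that the second term is $F_\ve E+O(r^{-3/2})$. For $x\le2$ we use \eqref{uback} and \eqref{D3} instead, and find $u=e^{ix}+e^{i\gamma_\ve}fE+O(r^{-3/2})$. Thus, at fixed $R$, $(\psi_R-u)/E$ tends uniformly to $f_R-F_\ve-q_\ve$. We may apply \eqref{apriori} to $w=\psi_R-u$, and \eqref{residual} yields
\begin{equation}\label{pre}
N(\psi_R-u)+\|f_R-F_\ve-q_\ve\|\le Cm .
\end{equation}

We next remove the smoothing. We have $\chi_\ve-\chi=\int(a_x-a_{\ve,x})\,dX$, so Plancherel's theorem and \eqref{moll} give
\[
\|F_\ve-F\|\le R^{1/2}\|\chi_\ve-\chi\|\le CR^{1/2}\ve m=Cm .
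\]
The function $q$ is the image of $h=e^{i\gamma}$ under the linear map
\[
h\mapsto(h-h(0))f+h(0)(f-\mathbf 1_{|\theta|<\pi/2}\,g_0\cot\theta).
\]
By Hardy's inequality this map is bounded from $H^1$ to $L^2$ on the circle. By \eqref{gamma}, $\|e^{i\gamma_\ve}-e^{i\gamma}\|_{H^1}\le C\|b_\ve-b\|\le Cm$. Hence $\|q_\ve-q\|\le Cm$.

An integration by parts in \eqref{Fq}, taking account of the jump of $\chi$, gives
\begin{equation}\label{G}
F=\cot\theta\,\{e^{i\Theta}g_0+G(R\sin\theta)\},\qquad
G(\tau)=\frac1{\sqrt{2\pi}}\int\beta(Y)e^{i\chi(Y)-i\tau Y}dY .
\end{equation}
We have thus reached our main result. \emph{For every solenoid of section \ref{s2} and every return field of section \ref{s3} there are constants $C$ and $R_0$, independent of the direction of incidence, such that for $R\ge R_0$}
\begin{equation}\label{main}
\big\|f_R-e^{i\gamma}f-\mathbf 1_{|\theta|<\pi/2}\cot\theta\;G(R\sin\theta)\big\|_{L^2(-\pi,\pi)}\le Cm ,
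\end{equation}
\emph{where $m\to0$ is given by \eqref{m}. Moreover, on every fixed disc,}
\begin{equation}\label{wave}
\|\psi_R-e^{i\lambda}\psi\|_{L^2(r<\ell)}\le C_\ell\,m,\qquad \lambda=-\int_{-\infty}^0a_x(s,0)\,ds .
\end{equation}
The last bound follows from \eqref{pre}. Indeed $u=e^{i\Phi(0)}\psi+O(1/R)$ in $L^2$ on the disc, and $|\Phi(0)-\lambda|\le Cm$ by \eqref{moll} and the trace theorem. In the model of SO, $\gamma$ and $\lambda$ vanish.

The rate in \eqref{main} cannot be improved in general. To show this, take a thin solenoid with integral $\alpha$, so that $f=0$. Take $b$ supported in $\rho<1/2$, and compare it with $b(X-1/2,Y)$. The two fields have the same $G$. An integral flux line can be displaced by a gauge transformation which is trivial at large distance, so the two systems are in effect translates of each other. Their exact amplitudes therefore differ by the factor $e^{iR(1-\cos\theta)/2}$.

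The sum $\Delta$ of the two errors in \eqref{main} is thus at least $\|(e^{iR(1-\cos\theta)/2}-1)F\|$. Put $\tau=R\sin\theta$. For $|\tau|\le R^{1/2}$ and $|\theta|<\pi/2$, the phase lies between $\tau^2/4R$ and $\tau^2/2R$. Consequently
\begin{equation}\label{lower}
\Delta^2\ge\frac1{CR}\int_{|\tau|\le R^{1/2}}\tau^2|G(\tau)|^2d\tau .
\end{equation}
So $\Delta$ is never $o(R^{-1/2})$ unless $\beta=0$, however smooth $b$ may be.

Suppose next that $\Delta=O(R^{-s/2})$ with $0<s<1$. Then \eqref{lower} gives $\int_{T<|\tau|<2T}|G|^2=O(T^{-2s})$. Summing over dyadic $T$, we see that $\beta e^{i\chi}$ has an $L^2$ modulus of continuity $O(|h|^s)$. So has $\beta$, since $e^{i\chi}$ is Lipschitz for integral $\alpha$. For fields $b=b_1(X)\beta(Y)$ with smooth $b_1$, this means that $m=O(R^{-s/2})$. For these fields, therefore, $\Delta=O(R^{-s/2})$ holds \emph{if and only if} $m=O(R^{-s/2})$.

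\section{The forward peak and the cross sections}\label{s6}

Since $G\in L^2$, the last term in \eqref{main} has norm at most $CR^{-1/2}/\theta_0$ on $|\theta|\ge\theta_0$. Hence
\begin{equation}\label{nonf}
\|f_R-e^{i\gamma}f\|_{L^2(|\theta|\ge\theta_0)}\le Cm/\theta_0 .
\end{equation}
A detector which excludes the forward direction thus measures $|f|^2$ in the limit, whatever the return field.

To find the forward singularity, let $h(\theta)$ be smooth and supported in $|\theta|<\pi/2$. Then
\[
\int Fh\,d\theta=\frac1{\sqrt{2\pi}}\int(e^{i\chi(y/R)}-1)\tilde h(y)\,dy,\qquad
\tilde h(y)=\int h(\arcsin\eta)e^{-iy\eta}d\eta ,
\]
and $\tilde h$ decreases rapidly. We have $e^{i\chi(y/R)}\to e^{i\Theta}(\cos\pi\alpha+i\sin\pi\alpha\sgn y)$ boundedly. Also $\int\tilde h=2\pi h(0)$ and $\int\tilde h\sgn y\,dy=-2i\,{\rm P}\!\int h\cot\theta\,d\theta$, where ${\rm P}$ is the principal value. Adding $q$ and using \eqref{nonf}, we obtain in the sense of distributions
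\begin{equation}\label{delta}
f_R\longrightarrow\sqrt{2\pi}\,(e^{i\Theta}\cos\pi\alpha-1)\,\delta(\theta)+e^{i\gamma(\theta)}\,{\rm P}f(\theta).
\end{equation}
For the thin solenoid and $\gamma=0$ this is the amplitude of SO.

Now let the beam have the direction $\varphi_0$ in a fixed frame, and put $\varphi=\varphi_0+\theta$. Define a periodic function $\Lambda$ by $\Lambda'(\varphi)=\alpha+\int b(\rho,\varphi)\rho\,d\rho$. Then $\gamma=\Lambda(\varphi)-\Lambda(\varphi_0+\pi)$, and the kernel $\delta+f_R/\sqrt{2\pi}$ of the $S$-matrix tends to
\begin{equation}\label{S}
e^{i\Lambda(\varphi)}\Big\{\cos\pi\alpha\;\delta(\varphi-\varphi_0)+\frac{{\rm P}f}{\sqrt{2\pi}}\Big\}e^{-i\Lambda(\varphi_0+\pi)} .
\end{equation}
Every Lipschitz $\Lambda$ occurs: take $b$ equal to $\Lambda'-\alpha$ times a normalized radial profile. In particular $\Theta(\varphi_0)$ can be any Lipschitz function with $\Theta(\varphi_0+\pi)=-\Theta(\varphi_0)$. Such a function has a zero. Thus, if $\cos\pi\alpha\ne0$, the coefficient of the $\delta$-function equals $\cos\pi\alpha$ for all directions exactly when every line through the solenoid bisects the return flux.

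We turn to the total cross section $\sigma_R=\|f_R\|^2$. Let $\hat s(\eta)$ be the Fourier transform of $s(y)=e^{i\chi(y/R)}-1$. The variation of $s$ is bounded uniformly in $R$, so $|\hat s|\le C\min(R,1/|\eta|)$. It follows that
\[
\|F\|^2=\frac1{2\pi}\int_{-1}^1\sqrt{1-\eta^2}\,|\hat s|^2d\eta=\|s\|^2+O(1),\qquad \int|Fq|\,d\theta=O(\log R).
\]
Since $\|f_R-F-q\|\le Cm$, we find
\begin{equation}\label{sigma}
\sigma_R=4R\int\sin^2\frac{\chi(Y)}2\,dY+O(mR^{1/2}+\log R).
\end{equation}
The remainder is $o(R^{1/2})$. The integral can vanish only if $\beta=0$, so it is positive for every $\alpha\ne0$. For the uniform return field of SO,
\begin{equation}\label{sigmaSO}
\sigma_R=8R\int_0^1\sin^2\!\big\{\alpha\big(\arccos Y-Y\sqrt{1-Y^2}\big)\big\}\,dY+O(R^{1/4}).
\end{equation}

The bound \eqref{main} is also fine enough to determine the transverse cross section $\sigma_\perp=\int\sin\theta\,|f_R|^2d\theta$, which is only of order one. Because $\|(F+q)\sin\theta\|\le C$,
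\[
\sigma_\perp=\int\sin\theta\,|F|^2d\theta+\int\sin\theta\,\{2\re(\bar qF)+|q|^2\}\,d\theta+O(m).
\]
By \eqref{G} we may replace $F$ by $\mathbf 1_{|\theta|<\pi/2}\,e^{i\Theta}g_0\cot\theta$ in the second integral, with an error $O(R^{-1/2})$. As $\sin\theta\cot^2\theta$ is odd, this integral becomes ${\rm P}\!\int\sin\theta\,|f|^2d\theta$.

For the first integral put $\omega=e^{i\chi}$ and
\[
\mathcal G(\tau)=e^{i\Theta}g_0+G(\tau)=\frac{-i}{\sqrt{2\pi}}\int e^{-i\tau Y}d\omega(Y).
\]
Then the integral equals $\int_{-R}^R\sqrt{1-\tau^2/R^2}\,|\mathcal G|^2d\tau/\tau$. The constant $g_0^2$ drops out of such symmetric integrals, and $\big||\mathcal G|^2-g_0^2\big|\le C|G|$ with $G\in L^2$. We may therefore omit the square root and extend the range symmetrically to infinity, at the cost of $O(R^{-1/2})$. The integral ${\rm P}\!\int_{-T}^Te^{-i\tau Y}d\tau/\tau$ tends boundedly to $-i\pi\sgn Y$, and $\omega(\pm\infty)=1$. Hence
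\begin{align*}
{\rm P}\!\int|\mathcal G|^2\frac{d\tau}\tau
&=-\frac i2\iint\sgn(Y-Y')\,d\omega(Y)\,d\bar\omega(Y')\\
&=-\frac i2\int\{\bar\omega(Y+0)+\bar\omega(Y-0)\}\,d\omega(Y)=\int\beta\,dY+\sin2\pi\alpha ,
\end{align*}
where the last term comes from the jump at $Y=0$. We conclude that
\begin{equation}\label{perp}
\sigma_\perp={\rm P}\!\int\sin\theta\,|f|^2d\theta+\sin2\pi\alpha-2\pi\alpha+O(m).
\end{equation}
The limit does not depend on $b$. For the thin solenoid $|f|^2$ is even, and the limit is $\sin2\pi\alpha-2\pi\alpha$.

\section{Results and discussions}\label{s7}

We have shown that Gordon's method gives the AB wave function up to a constant phase, and the AB non-forward cross section, for every solenoid and every bounded return field of compact support. The agreement which SO found for each partial wave therefore needs neither rotational symmetry nor a smooth field. Formula \eqref{main} goes further: it describes the forward peak and the scattering through finite angles together, with an error which vanishes at an optimal rate. We know of no earlier error bound of this kind for a solenoid inside an extended return field, even in the model of SO.

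Two conclusions of SO turn out to depend on their way of taking the limit. The first is the coefficient of the $\delta$-function. The factors in \eqref{S} are those by which the unscreened $S$-matrix changes under a gauge transformation with a direction-dependent limit at infinity \cite{Ru,Ya}. Yafaev \cite{Ya} raised the possibility that the apparatus fixes this gauge. Here it is fixed by the angular distribution of the return flux, which is a gauge-invariant quantity.

The second is the distinction between odd and even $\alpha$. For a thin solenoid of integral flux, the limit \eqref{S} is multiplication by $(-1)^\alpha e^{i\Theta}$. For a given beam it can be made $+1$ with odd $\alpha$, or $-1$ with even $\alpha$. Only a weaker distinction survives: $\Theta$ always has a zero, so for odd $\alpha$ the value $-1$ is taken in some direction. By \eqref{sigmaSO}, the total cross section in the model of SO diverges for nonzero even $\alpha$ as well, and it is not periodic in $\alpha$. The period $2$ in \cite{SO} arises from letting $R\to\infty$ before summing the partial waves.

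The term $F$ alone is the familiar eikonal amplitude. It appears, together with the leading term of \eqref{sigma}, in \cite{Sh2} and \cite{MT} as an approximation for small angles. In \eqref{perp}, $\sin2\pi\alpha$ is the transverse force of a flux line, which Shelankov \cite{Sh1} derived paraxially and which was known from partial wave sums. The term $-2\pi\alpha$ is the Lorentz deflection by the return field. Here both follow from a convergent integral of the exact cross section.

Our results have two limitations. The amplitude is controlled in the mean square over angles, and we do not claim convergence at each angle. Also, the return field must be bounded and of compact support. This excludes a second flux line, for which see \cite{IT,Ta}, and the power tail of the field considered in \cite{MT}.

\appendix
\section{Existence and form of the outgoing waves}\label{aA}

The condition \eqref{psi} is equivalent to a boundary condition on the circle $r=r_1$. It requires the logarithmic derivative of the $n$-th partial wave of $\psi-\psi_\alpha$ to be $\lambda_n=H^{(1)\prime}_{|\nu|}(r_1)/H^{(1)}_{|\nu|}(r_1)$. These numbers are $O(1+|n|)$. Their real part is negative, since $|H^{(1)}_\nu|$ decreases by Nicholson's formula \cite{Wa}, and their imaginary part is positive by the Wronskian.

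The problem on $r<r_1$ is therefore coercive up to an $L^2$ term, which is compact by (A). For a homogeneous solution, the imaginary part of the form forces all partial waves on the circle to vanish, and then the solution vanishes by (B). The Fredholm alternative gives existence and uniqueness, with bounds uniform in the direction of incidence. The same argument on the circle $r=2R$, with Hankel functions of integral order, gives $\psi_R$.

For the expansion in $1/r$ we use Hankel's integral \cite{Wa}, for $\nu\ge0$:
\[
\frac{H^{(1)}_\nu(r)}E=\sqrt{\frac2\pi}\,\frac{e^{-i\pi\nu/2}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-s}s^{\nu-1/2}\Big(1+\frac{is}{2r}\Big)^{\nu-1/2}ds .
\]
In this appendix $\Gamma$ is Euler's function. Since $(1+s/2r)^\nu\le2^\nu+(s/r)^\nu$, each derivative in $1/r$ is bounded by a power of $1+\nu$ times $2^\nu+(4/r)^\nu\Gamma(\nu+1)$. On the other hand $d_nH^{(1)}_{|\nu|}(r_0)$ is bounded, so $|d_n|\le C(r_0/2)^{|\nu|}/\Gamma(|\nu|)$ for large $|n|$. After division by $E$, the series in \eqref{psi} therefore converges uniformly for $r\ge4r_0$, with all its derivatives in $1/r$ and $\theta$.

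\section{Diffraction of the beam}\label{aB}

The function $t$ is bounded and continuous. Its derivative is $O(1/R)$, is supported in $|y|\le2R$, and is smooth except for a jump $O(1/R)$ at $y=0$. Away from that point $\|t''\|\le C/R$. Hence
\begin{equation}\label{t}
\|t'\|_{L^1}\le C,\qquad \|t'\|\le CR^{-1/2},\qquad \|\min(1,|\eta|)\,\widehat{t'}\|\le C/R .
\end{equation}
Since $t$ is a constant plus $\frac12\sgn*\,t'$, we have
\begin{equation}\label{W}
D=\tfrac12W*t',\qquad W=T_x\sgn y-e^{ix}\sgn y=-2\sgn y\int_{|y|}^\infty K(x,y')\,dy',
\end{equation}
or equivalently $\hat D=(e^{ix\kappa}-e^{ix})\,\widehat{t'}/(i\eta)$. For all real $\eta$,
\[
|\kappa-1|\le\min(|\eta|,\eta^2),\qquad |e^{ix\kappa}-e^{ix}|\le\min(2,x|\kappa-1|).
\]
The multipliers which take $t'$ to $D$ and $\nabla D$ are thus bounded by $C(1+x)\min(1,|\eta|)$. With \eqref{t} this gives the first part of \eqref{D1}. For $x>0$ we have
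\[
e^{i\alpha\theta}Z=(1-\zeta_1)e^{ix}t+\zeta_1T_xt ,
\]
and $T_x$ is a contraction on $L^2$ which commutes with $\partial_y$. This gives the second part.

By the Schwarz inequality in $\eta$,
\[
|D|\le C\|\min(x|\eta|,2/|\eta|)\|\,\|t'\|\le Cx^{1/4}R^{-1/2}.
\]
For $x\ge1$ the function $e^{ix\kappa}$ is bounded in $L^2(d\eta)$. In the same way, therefore, $\partial_yT_xt$ and $(\partial_x-i)T_xt$ are $O(R^{-1/2})$. These bounds prove \eqref{D2} for $x\ge1$. For $x\le1$ it is immediate from $Z=(p-1)\pin$.

Finally, for $1\le x\le2$ both $K$ and $\partial_xK$ have the form $k(x)r^{-3/2}e^{ir}+O(r^{-5/2})$ with bounded $k$. By \eqref{osc}, $W$ and $\partial_xW$ are $O(|y|^{-3/2})$ for large $|y|$. Then \eqref{W} and \eqref{t} give \eqref{D3}.

\end{document}
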